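\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gk}{\widehat{\mathfrak{g}}_\kappa}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\oI}{\mathring{I}}
\newcommand{\Wf}{W_{\on{f}}}
\newcommand{\Fl}{\on{Fl}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Hom}{\on{Hom}}
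\newcommand{\Sym}{\on{Sym}}
\newcommand{\Whit}{\mathsf{Whit}}
\newcommand{\mon}{\text{-mon}}
\renewcommand{\mod}{\text{-}\mathsf{mod}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{pro}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of localization for affine $\sW$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular weight at noncritical level, Dhillon and Raskin embedded Whittaker $D$-modules on the enhanced affine flag variety into modules for the affine $\sW$-algebra, and identified the image. We give a short proof. We work with Whittaker coinvariants, whose generators can be read off from the Iwasawa decomposition, and reduce full faithfulness to a comparison of the weights of two Verma modules. Localization for the Kac--Moody algebra is proved along the way rather than quoted.

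For antidominant weights, we deduce $t$-exactness and the matching of standard, simple and costandard objects by looking at singular vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Localization}
The theorem of Beilinson and Bernstein \cite{BB81} converts questions about representations of a semisimple Lie algebra into questions about $D$-modules on its flag variety. Kashiwara and Tanisaki \cite{KT} carried this method over to affine Lie algebras and the affine flag variety.

\subsection{$\sW$-algebras}
The affine $\sW$-algebra $\sW_\kappa$ arises from the affine Lie algebra $\gk$ by quantum Drinfeld--Sokolov reduction. For $\mathfrak{sl}_2$ it is the Virasoro vertex algebra. The geometric counterpart of this reduction is the passage to Whittaker sheaves, and Dhillon and Raskin \cite{DR} showed that localization survives it. Our purpose is to give a simpler proof of their theorem.

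\subsection{Statement of the main results}

\subsubsection{}
Let $G$ be a simply connected semisimple group, with Lie algebra $\fg$ and Cartan subalgebra $\ft$. Let $\kappa$ be a level which is noncritical on every simple factor. We denote the finite and affine Weyl groups by $\Wf$ and $W$. A weight $\lambda\in\ft^*$ is \emph{regular} if no nontrivial element of $W$ fixes it under the level $\kappa$ dot action.

\subsubsection{}
Let $\Whit_{\kappa,\lambda\mon}(\Fl)$ be the DG category of $\kappa$-twisted, $\lambda$-monodromic Whittaker $D$-modules on the enhanced affine flag variety. Let $\sW_\kappa\mod$ be the renormalized DG category of $\sW_\kappa$-modules. It contains a Verma module $M_\chi$ for each central character $\chi$ of $\fg$, and we write $\pi:\ft^*\to\Wf\backslash\ft^*$ for the Harish-Chandra map. The main theorem of \cite{DR} is the following.

\begin{theo}\label{t1}
For any regular $\lambda$, the functor of global sections
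\[
\Gamma:\Whit_{\kappa,\lambda\mon}(\Fl)\to\sW_\kappa\mod
\]
is fully faithful. Its essential image is generated under colimits and shifts by the $M_\chi$ with $\chi\in\pi(W\cdot\lambda)$.
\end{theo}

No integrality or sign condition is imposed on $\lambda$ or $\kappa$. We also recover the refinement given in \cite{DR} for antidominant weights.

\begin{theo}\label{t2}
If $\lambda$ is regular and antidominant, then $\Gamma$ is $t$-exact. It carries the standard, simple and costandard objects indexed by $w\in\Wf\backslash W$ to the Verma, simple and dual Verma modules of highest weight $\pi(w\cdot\lambda)$.
\end{theo}

\subsection{Relation to other work}

\subsubsection{}
The plan of passing to Whittaker models in Kac--Moody localization is that of \cite{DR}. There, Theorem \ref{t1} rests on four ingredients:
\begin{enumerate}
\item the equivariant form of the Kashiwara--Tanisaki theorem, quoted from Campbell--Dhillon \cite{CD};
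\item a theorem that the adolescent Whittaker filtration on $D$-modules of bounded depth terminates;
\item a calculation of the Iwahori--Whittaker averages of standard and costandard sheaves;
\item the reduction of Verma modules, obtained from Whittaker modules for $\fg$ and the Kazhdan--Kostant filtration.
\end{enumerate}
The treatment of Theorem \ref{t2} draws in addition on the exactness theorem of \cite{KT}, and on an Iwahori--Whittaker model of Category $\OO$ for $\sW_\kappa$. That model occupies Sections 4 and 5 and the appendix of \cite{DR}. It has other applications, which we do not revisit.

\subsubsection{}
We borrow several ideas. Reducing localization to Iwahori-equivariant objects goes back to Frenkel--Gaitsgory \cite{FG}, and deriving the latter case from the Hecke action and $\mathfrak{sl}_2$ is due to Campbell--Dhillon \cite{CD}. The functors involved are the intertwining functors of \cite{BB83}, known algebraically as twisting functors \cite{Ark}.

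The orbit calculation of Section \ref{s:whit} is of the kind found in Arkhipov--Bezrukavnikov \cite{AB}. It is closely related to the use of intertwining functors to compare spectrally flowed reductions, as in \cite{Dh}. Proposition \ref{p:ds} is a theorem of Arakawa \cite{Ara}, and our proof adapts the decomposition of the BRST complex due to de Boer--Tjin \cite{dBT}. Testing simplicity by maps out of Verma modules is done in \cite[\S 6]{DR}.

\subsection{Outline of the arguments}

\subsubsection{}
In Whittaker \emph{coinvariants}, the delta sheaves at the torus fixed points visibly generate. Each of them either vanishes or agrees there with its Iwahori average. This observation replaces ingredients (2) and (3).

\subsubsection{}
In place of (1), we prove that one complex of maps between Kac--Moody modules vanishes. The statement depends only on the orbit of $\lambda$, so we may move a generic real projection of $\lambda$ into the fundamental alcove. A comparison of weights then settles positive, negative, mixed and nonreal levels at once, without the Kac--Kazhdan theorem or integral Weyl groups.

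In place of (4), a triangular change of basis exhibits the BRST complex of a Verma module as the tensor product of $M_\chi$ with a polynomial de Rham complex.

\subsubsection{}
For Theorem \ref{t2}, we show that every singular vector in a module of global sections comes from a standard sheaf. This one fact yields exactness as well as simplicity.

\subsubsection{}
The inputs to Theorem \ref{t1} are generalities on loop group actions and Hecke categories, the textbook construction of $\sW_\kappa$, and Raskin's affine Skryabin theorem, which is needed to define $\Gamma$. Theorem \ref{t2} also uses the construction of the $t$-structure on Whittaker categories and the simplicity of antidominant Verma modules.

\subsection{Organization of the paper}
Section \ref{s:prelim} fixes conventions and states the foundational results we quote. Sections \ref{s:whit}, \ref{s:ff} and \ref{s:ds} treat, respectively, generators, full faithfulness, and the reduction of Verma modules. Section \ref{s:loc} deduces the two theorems.

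\section{Preliminary material}\label{s:prelim}

\subsection{Lie theoretic notation}

\subsubsection{}
We work over $\C$. Fix $T\subset B\subset G$, and let $N$ and $N^-$ be the unipotent radicals of $B$ and its opposite. Let $\Lambda$ be the weight lattice, $\check\rho$ the half sum of the positive coroots, and $w_\circ\in\Wf$ the longest element. Put $O=\C[[t]]$ and $F=\C(\!(t)\!)$. Let $I\subset G_O$ be the preimage of $B$, and $\oI$ its prounipotent radical. Their Lie algebras are $\mathfrak i$ and $\mathring{\mathfrak i}$, and $\Fl=G_F/I$. We call $w\in W$ \emph{minimal} if it is the shortest element of $\Wf w$.

\subsubsection{}
For $\mu\in\ft^*$, let $\bM_\mu$ be the Verma module for $\gk$ of highest weight $\mu$. The extended affine Cartan $\widehat\ft$ contains a degree operator $\mathbf d_a$ for each simple factor of $\fg$. We let it act on smooth modules as minus the Sugawara operator $L_0$ of that factor. Define $\nu_\mu\in\widehat\ft^*$ by requiring that the highest weight vector of $\bM_\mu$ have weight $\nu_\mu-\widehat\rho$, where $\widehat\rho$ is the affine Weyl vector. Then
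\[
\nu_{w\cdot\mu}=w\nu_\mu ,
\]
and noncriticality says that $\nu_\mu$ has nonzero level on each factor. The weight $\mu$ is \emph{antidominant} if $\langle\nu_\mu,\check\alpha\rangle\notin\bZ^{>0}$ for all positive real coroots $\check\alpha$.\footnote{This is the standard notion, and the one Theorem \ref{t2} requires. In \cite{DR} the condition is displayed for simple coroots only, which is equivalent for integral weights at integral level.}

\subsubsection{}\label{ss:psi}
Let $e\in\fn$ be a sum of simple root vectors, and identify $\fn$ with $(\fn^-)^*$ by an invariant form. Our Whittaker character is
\[
\psi:N^-_F\to\mathbb G_a,\qquad \psi(xt^n)=\delta_{n,0}\,(e,x).
\]
Conjugation by $t^{-\check\rho}\dot w_\circ$ carries $(I,N^-_F,\psi)$ to the Iwahori subgroup, Whittaker group and conductor zero character used in \cite{DR}. Thus our setting is theirs in different coordinates, namely those of the minus reduction of \cite{FKW}.

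\subsection{Group actions on categories}

\subsubsection{}
Let $\sC$ be a cocomplete DG category with an action of $D_\kappa(G_F)$, such as the renormalized category $\gk\mod$. We write $\sC^{I,\mu}$ for its $(I,\mu)$-equivariant objects and $\Av_{H,*}$ for averaging over a subgroup $H$. The symbol $\Hom$ denotes the complex of maps, and \emph{generate} means generate under colimits and shifts. We use two formal facts, whose proofs are unaffected by twists.
\begin{enumerate}
\item[(A)] A continuous right adjoint of an equivariant functor is equivariant, as are the unit and counit \cite[Lemma D.4.4]{Gai}. Such an adjunction therefore passes to invariants and to coinvariants.
\item[(B)] As $\Fl$ is ind-proper, convolution $\sC^{I,\mu}\to\sC$ with a compact twisted $D$-module on $\Fl$ preserves compact objects \cite[Lemma 7.12.1]{R2}.
\end{enumerate}

\subsubsection{}
Whittaker invariants and coinvariants are functorially equivalent \cite[Theorem 2.1.1]{R1}. We use the latter, and write
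\[
p:\sC\to\Whit(\sC):=\sC_{N^-_F,\psi}
\]
for the projection. Its image generates. For a group subscheme $H\subset N_F^-$ and $\sG\in D(H)$, the definition of coinvariants gives
\begin{equation}\label{e:coinv}
p(\sG\star c)\simeq C_{\on{dR}}(H,\sG\otimes\exp(-\psi))\otimes p(c).
\end{equation}
In particular $p\circ\Av_{H,\psi,*}\simeq p$, and $p$ kills $H$-equivariant objects if $\psi|_H\neq0$.

\subsection{Hecke categories}

\subsubsection{}
Let $\sH_{\mu',\mu}$ be the category of $\kappa$-twisted $D$-modules on $G_F$ that are $(I,\mu')$-equivariant on the left and $(I,-\mu)$-equivariant on the right. Its objects give convolution functors $\sC^{I,\mu}\to\sC^{I,\mu'}$.

The cell $IwI$ supports a nonzero object if and only if $w\cdot\mu\in\mu'+\Lambda$. In that case it carries a rank one local system, with extensions $j_{w,!}$ and $j_{w,*}$. We suppress the twists from the notation, and write $j_1$ for the unit. Unwinding the definition of convolution gives
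\begin{equation}\label{e:jav}
j_{w,*}\star c\simeq\Av_{\oI,*}(\dot wc)[\ell(w)].
\end{equation}

\subsubsection{}
One has the familiar relations
\begin{equation}\label{e:braid}
j_{w,!}\star j_{w^{-1},*}\simeq j_1\simeq j_{w^{-1},*}\star j_{w,!},\qquad
j_{w,?}\star j_{y,?}\simeq j_{wy,?}\ \text{ if }\ell(wy)=\ell(w)+\ell(y),
\end{equation}
for $?\in\{!,*\}$; see \cite[\S3]{LY} and \cite[\S4]{DLYZ}. Call an object \emph{finite} if it is a finite extension of shifts of the $j_{w,!}$, or equivalently is bounded and coherent. Finite objects are closed under convolution.

\subsection{Global sections}

\subsubsection{}
Let $\sD_\mu\subset D_\kappa(G_F/\oI)$ be the subcategory generated by the $(I,-\mu)$-equivariant objects, that is, by the twisted $D$-modules on $\Fl$. The compact ones among the latter compactly generate $\sD_\mu$. By definition, $\Whit_{\kappa,\mu\mon}(\Fl)=\Whit(\sD_\mu)$. Global sections is the equivariant functor
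\[
\Gamma_\mu:\sD_\mu\to\gk\mod
\]
of convolution with the monodromic Verma module. On a twisted $D$-module $\sG$ on $\Fl$ it is given by $\Gamma_\mu(\sG)\simeq\sG\star\bM_\mu$, with convolution taken over $I$. We need no other property of it.

\subsubsection{}\label{ss:cells}
Regard the $j_{w,!}$ with $w\cdot\mu\in\mu'+\Lambda$ as objects of $\sD_\mu^{I,\mu'}$. They generate it, since an object receiving no maps from them has zero $!$-restriction to every cell. In $\sD_\mu^{I,\mu}$, the complex $\Hom(j_{w,!},j_1)$ vanishes for $w\neq1$. For $w=1$ it is $\C$, because $I$ acts transitively on $I/\oI$ with prounipotent stabilizer.

\subsection{The $\sW_\kappa$-algebra}

\subsubsection{}\label{ss:skryabin}
The affine Skryabin theorem \cite[Theorem 5.1.1]{R1} is an equivalence $\Whit(\gk\mod)\simeq\sW_\kappa\mod$. Its composite with $p$ is Drinfeld--Sokolov reduction
\[
\Psi:\gk\mod\to\sW_\kappa\mod .
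\]
If $M$ is an $\oI$-integrable module, then $\Psi(M)$ is bounded below \cite[\S7.3]{R1}. Its cohomology modules are those of the BRST complex $C(M)$ recalled in Section \ref{s:ds}. The functor $\Gamma$ of Theorem \ref{t1} is the one induced by $\Gamma_\lambda$ on Whittaker models, so
\begin{equation}\label{e:square}
\Gamma\circ p\simeq\Psi\circ\Gamma_\lambda .
\end{equation}

\subsubsection{}\label{ss:zhu}
The Zhu algebra of $\sW_\kappa$ is isomorphic to the center $Z(\fg)$ of $\sU(\fg)$ \cite[\S4]{Ara}. We normalize this isomorphism as in \cite{DR}. If $M$ has lowest energy part $M_0$, then the lowest energy part of $C(M)$ computes the homology $H_\bullet(\fn^-,M_0\otimes\C_{-\psi})$. The Zhu algebra acts on this homology through the action of $Z(\fg)$ on $M_0$.\footnote{The labels for the minus reduction in \cite{Ara} differ from these by $-w_\circ$.}

The Verma module $M_\chi$ is the universal module generated by a vector which is killed by positive modes and on which the Zhu algebra acts by $\chi$.

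\section{Whittaker coinvariants on the affine flag variety}\label{s:whit}

In this section we find generators for $\Whit(\sD_\mu)$, for any $\mu$.

\subsection{Delta sheaves}
Write $\delta_w:=\dot wj_1\in\sD_\mu$ for the delta sheaf at the point $wI$ of $\Fl$.

\begin{lem}\label{l:delta}
The category $\sD_\mu$ is generated by the objects $\sG\star\delta_w$, where $w\in W$ and $\sG\in D(H)$ for a group subscheme $H\subset N_F^-$. In particular, a continuous equivariant functor out of $\sD_\mu$ which kills $j_1$ is zero.
\end{lem}

\begin{proof}
It suffices to obtain the twisted $D$-modules supported on a closed subvariety $Z\subset\Fl$ of finite type. By the Iwasawa decomposition, any generic point of $Z$ lies in an orbit $HwI/I$ for some $H$ and $w$. By Noetherian induction, we need only treat $*$-extensions from such an orbit. The stabilizer in $H$ is prounipotent, so any twisted $D$-module on the orbit is the pushforward of its pullback to $H$. Its $*$-extension therefore has the form $\sG\star\delta_w$.
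\end{proof}

\subsection{Generators}

\begin{pro}\label{p:gen}
The category $\Whit(\sD_\mu)$ is generated by the objects $p(j_{w,*})$ with $w$ minimal.
\end{pro}

\begin{proof}
By Lemma \ref{l:delta} and \eqref{e:coinv}, the objects $p(\delta_w)$ generate.

If $w$ is not minimal, then $w^{-1}\alpha<0$ for a finite simple root $\alpha$. The root subgroup of $-\alpha$ then lies in $\dot w\oI\dot w^{-1}$, so $\delta_w$ is equivariant for it. As $\psi$ is nontrivial on this subgroup, $p(\delta_w)=0$.

If $w$ is minimal, then $w^{-1}$ keeps every positive finite root positive, so $\oI\cap B_F\subset\dot w\oI\dot w^{-1}$. From \eqref{e:jav} and the factorization $\oI=(\oI\cap N_F^-)(\oI\cap B_F)$ we obtain
\[
j_{w,*}[-\ell(w)]\simeq\Av_{\oI,*}\delta_w\simeq\Av_{\oI\cap N^-_F,*}\delta_w .
\]
The group $\oI\cap N_F^-$ has Lie algebra $t\fn^-[[t]]$, on which $\psi$ vanishes. Hence $p(\delta_w)\simeq p(j_{w,*})[-\ell(w)]$.
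\end{proof}

\section{Verma modules and full faithfulness}\label{s:ff}

We next show that $\Gamma_\lambda$ is fully faithful when $\lambda$ is regular.

\subsection{Intertwining functors}

\begin{lem}\label{l:sl2}
Let $s\in W$ be the reflection in a simple root $\alpha$, and put $m=\langle\nu_\mu,\check\alpha\rangle$. Then
\[
j_{s,*}\star\bM_\mu\simeq\bM_{s\cdot\mu}\ \text{ if }m\notin\bZ^{<0},\qquad
j_{s,!}\star\bM_\mu\simeq\bM_{s\cdot\mu}\ \text{ if }m\notin\bZ^{>0}.
\]
\end{lem}

\begin{proof}
By \eqref{e:braid}, the second claim is the first one applied to $s\cdot\mu$. For the first, induction from the minimal parahoric attached to $s$ commutes with the action of that parahoric. We may therefore replace $\bM_\mu$ by the Verma module $M$ for its Levi factor. Let $v$ be the highest weight vector of $M$, and $x_\pm$ the Chevalley generators.

Averaging over the root subgroup of $x_+$ is the derived functor of $x_+$-torsion, given by the complex $M'\to M'[x_+^{-1}]$. The element $\dot s$ exchanges $x_+$ and $x_-$ up to sign, and $x_-$ acts injectively on $M$. So \eqref{e:jav} gives
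\[
j_{s,*}\star M\simeq\dot s\,\big(M[x_-^{-1}]/M\big).
\]
The quotient has the basis $v_n=x_-^{-n}v$ for $n\geqslant1$, with
\[
x_-v_1=0,\qquad x_+v_n=-n(m+n)v_{n+1}.
\]
If $m\notin\bZ^{<0}$, it is freely generated over $\C[x_+]$ by $v_1$. Its twist by $\dot s$ is then the Verma module of highest weight $s(\mu+\alpha)=s\cdot\mu$.
\end{proof}

\begin{cor}\label{c:K}
Fix any $\mu$. There are invertible finite objects $\sK_w\in\sH_{w\cdot\mu,\mu}$, for $w\in W$, with $\sK_w\star\bM_\mu\simeq\bM_{w\cdot\mu}$. Every finite object of $\sH_{\mu',\mu}$ is a finite extension of shifts of the $\sK_w$ with $w\cdot\mu\in\mu'+\Lambda$.
\end{cor}

\begin{proof}
One of the two cases of Lemma \ref{l:sl2} always applies. Choose a reduced expression $w=s_r\cdots s_1$, and let $\sK_w=j_{s_r,?}\star\cdots\star j_{s_1,?}$, making an applicable choice of $!$ or $*$ at each step. This object is supported on the closure of $IwI$, and restricts to the rank one local system on $IwI$. The last assertion follows by induction on the support.
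\end{proof}

\subsubsection{}\label{ss:signs}
The number $m$ met at the $k$th step above is the pairing of $\nu_\mu$ with the positive coroot $s_1\cdots s_{k-1}\check\alpha_{s_k}$. If none of these numbers is a negative integer, then $j_{w,*}\star\bM_\mu\simeq\bM_{w\cdot\mu}$. If none is a positive integer, then $j_{w,!}\star\bM_\mu\simeq\bM_{w\cdot\mu}$.

\subsection{Maps between Verma modules}
The next lemma is the usual argument of Casselman and Osborne \cite{CO}.

\begin{lem}\label{l:ext}
In $\gk\mod^{I,\mu}$ we have $\Hom(\bM_\mu,\bM_\mu)\simeq\C$. For $\mu'\in\mu+\Lambda$, the complex $\Hom(\bM_\mu,\bM_{\mu'})$ vanishes unless $\nu_{\mu'}-\nu_\mu$ is a possibly empty sum of positive roots.
\end{lem}

\begin{proof}
For an $(I,\mu)$-equivariant module $M$, Frobenius reciprocity identifies $\on{Ext}^i(\bM_\mu,M)$ with the $\ft$-weight space $H^i(\mathring{\mathfrak i},M)_\mu$ of continuous cohomology. Each $\mathbf d_a$ acts on cochains, and so defines an endomorphism of this universal $\delta$-functor. On $H^0$ it acts by the scalar $\langle\nu_\mu-\widehat\rho,\mathbf d_a\rangle$. It therefore acts by the same scalar on every $H^i$.

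Thus $\Hom(\bM_\mu,\bM_{\mu'})$ is computed by the cochains of $\widehat\ft$-weight $\nu_\mu-\widehat\rho$. The weights of cochains with values in $\bM_{\mu'}$ are obtained from $\nu_{\mu'}-\widehat\rho$ by subtracting positive roots. The highest of them occurs exactly once, in degree zero.
\end{proof}

\begin{pro}\label{p:van}
Let $\lambda$ be regular, and let $w\neq1$ satisfy $w\cdot\lambda\in\lambda+\Lambda$. Then in $\gk\mod^{I,\lambda}$,
\[
\Hom(j_{w,!}\star\bM_\lambda,\bM_\lambda)\simeq0 .
\]
\end{pro}

\begin{proof}
\step1 The proposition depends only on the orbit $W\cdot\lambda$. Indeed, suppose it holds for some $\lambda'$ in the orbit. By Corollary \ref{c:K}, we may write $\bM_\lambda\simeq\sK\star\bM_{\lambda'}$ with $\sK$ invertible. Set $X=\sK^{-1}\star j_{w,!}\star\sK$, a finite object of $\sH_{\lambda',\lambda'}$. Conjugation preserves the unit, so
\[
\Hom(X,j_1)\simeq\Hom(j_{w,!},j_1)\simeq0 .
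\]
Hence the $*$-restriction of $X$ to the closed cell vanishes, and $X$ is a finite extension of shifts of the $j_{y,!}$ with $y\neq1$. It follows that
\[
\Hom(j_{w,!}\star\bM_\lambda,\bM_\lambda)\simeq\Hom(X\star\bM_{\lambda'},\bM_{\lambda'})\simeq0 .
\]

\step2 We choose a point of the orbit. For $r\in\mathbb R$, the map $f(z)=\on{Re}z+r\on{Im}z$ induces a $W$-equivariant projection $f$ of $\widehat\ft^*$ onto its real form, which fixes the roots. Choose $r$ so that $\xi:=f(\nu_\lambda)$ has nonzero level on every factor. Write $W=W_+\times W_-$ according to the signs of these levels.

A real weight of positive level is conjugate to a dominant one, and a real weight of negative level to the negative of a dominant one \cite[Proposition 5.8]{Kac}. By Step 1, we may therefore assume that $\xi$ is nonnegative on the positive coroots of $W_+$ and nonpositive on those of $W_-$.

\step3 Write $w=y^{-1}x$ with $y\in W_+$ and $x\in W_-$. Since $f$ fixes the integers, Section \ref{ss:signs} gives $j_{y,*}\star\bM_\lambda\simeq\bM_{y\cdot\lambda}$ and $j_{x,!}\star\bM_\lambda\simeq\bM_{x\cdot\lambda}$. By \eqref{e:braid},
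\[
\Hom(j_{w,!}\star\bM_\lambda,\bM_\lambda)\simeq\Hom(\bM_{x\cdot\lambda},\bM_{y\cdot\lambda}).
\]
Suppose this is nonzero. By Lemma \ref{l:ext}, $\beta:=y\nu_\lambda-x\nu_\lambda$ is a sum of positive roots. In particular $f(\beta)=\beta$, so
\[
-\beta=(\xi-y\xi)+(x\xi-\xi).
\]
By Step 2, both summands are nonnegative combinations of simple roots. Hence $\beta=0$. This says that $w\cdot\lambda=\lambda$, contradicting regularity.
\end{proof}

\subsection{Full faithfulness}

\begin{theo}\label{t:km}
For every $\mu$, the functor $\Gamma_\mu$ has a continuous equivariant right adjoint $\Gamma_\mu^R$. If $\lambda$ is regular, the unit $\on{id}\to\Gamma_\lambda^R\Gamma_\lambda$ is an isomorphism.
\end{theo}

\begin{proof}
The module $\bM_\mu$ is compact in $\gk\mod^{I,\mu}$. By (B), $\Gamma_\mu$ sends the compact generators of $\sD_\mu$ to compact objects. Its right adjoint is therefore continuous, and it is equivariant by (A).

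The cone of the unit is an equivariant functor, so by Lemma \ref{l:delta} it suffices to show that it kills $j_1$. We may check this in $\sD_\lambda^{I,\lambda}$. By Section \ref{ss:cells}, we must show that the maps
\[
\Hom(j_{w,!},j_1)\to\Hom(j_{w,!}\star\bM_\lambda,\bM_\lambda)
\]
are isomorphisms. For $w\neq1$ both sides vanish, by Proposition \ref{p:van}. For $w=1$ both sides are $\C$, by Lemma \ref{l:ext}, and the identity goes to the identity.
\end{proof}

\section{The Drinfeld--Sokolov reduction of a Verma module}\label{s:ds}

It remains to compute $\Psi(\bM_\mu)$.

\subsection{The BRST complex}

\subsubsection{}
We refer to the eigenvalue of $\on{ad}\check\rho$ on $\fg$ as the \emph{height}. The BRST vertex algebra is $\sA=\mathbb V_\kappa\otimes\sF$, where $\mathbb V_\kappa$ is the vacuum algebra and $\sF$ the ghost system. It is generated by currents $x\in\fg$, ghosts $b^x$ of degree $-1$ for $x\in\fn^-$, and ghosts $c^u$ of degree $1$ for $u\in\fn$.

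Each generator has the height of its label. For a label of height $h$, the three kinds of generators have conformal weights $1+h$, $1+h$ and $h$, respectively. We index the modes $a_n$ of every field so that $a_n$ lowers conformal weight by $n$. The differential is $d=d_0+d_1$, where the standard differential $d_0$ has height zero and the contribution $d_1$ of $\psi$ has height one.

\subsubsection{}
We use the following facts from the construction of $\sW_\kappa$ in \cite[\S15.2]{FBZ}. There are modified currents $\widehat x$, equal to $x$ plus a quadratic expression in the ghosts of the same height, with these properties.
\begin{enumerate}
\item[(a)] For $x\in\fn^-$, the operator $[d,b^x_n]$ is $\widehat x_n$ plus a scalar.
\item[(b)] The modes of $\widehat y$, for $y\in\fb$, and of the $c^u$ span, together with the identity, a Lie superalgebra $\fl$. These fields generate a $d$-stable vertex subalgebra $\sA'$, and $[d_1,\widehat y_n]=\pm c_n^{[e,y]}$.
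\item[(c)] The algebra $\sW_\kappa$ is the subalgebra of degree zero cocycles in $\sA'$. It is freely generated by fields
\[
\omega^i=\widehat q_i+(\text{terms of lower height}),
\]
homogeneous for conformal weight, where the $q_i$ form a homogeneous basis of $\ker(\on{ad}e)\subset\fb$.
\end{enumerate}
As usual, ordered monomials in the $\omega^i_n$ with $n<0$, applied to the highest weight vector, span $M_\chi$ \cite[\S5]{Ara}.

\subsubsection{}
For a smooth module $M$, the BRST complex is the DG $\sA$-module $C(M)=M\otimes\sF$. The mode $x_n$ acts on $M$ by $xt^n$, up to an additive constant if $x\in\ft$ and $n=0$. This is the spectral flow of Section \ref{ss:psi}. Let $|0\rangle\in\sF$ be a nonzero vector killed by the $b_n$ with $n>0$ and the $c_n$ with $n\geqslant0$. The remaining ghost modes generate $\sF$ freely from it.

\subsection{A change of basis}

\begin{pro}\label{p:ds}
For every $\mu$, the object $\Psi(\bM_\mu)$ is a cohomological shift of $M_{\pi(\mu)}$.
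\end{pro}

\begin{proof}
\step1 Put $C=C(\bM_\mu)$ and $v=v_\mu\otimes|0\rangle$, where $v_\mu$ is the highest weight vector. Grade $C$ by energy, height and cohomological degree, normalizing all three to vanish on $v$.

All energies are nonnegative. The part of energy zero is obtained from $v$ by applying the $x_0$ and $b_0^x$ with $x\in\fn^-$. It therefore lies in degrees $\leqslant0$, which gives $dv=0$. It also lies in heights $\leqslant0$, and its part of height zero is $\C v$. Since $\sA'$ lies in heights $\geqslant0$, its zero modes preserve $\C v$, while its positive modes kill $v$.

Let $\fl_-\subset\fl$ be the span of the negative modes, and put $C'=\sU(\fl_-)v$. By the above, $C'$ is stable under $\fl$, hence under $\sA'$ and $d$. Moreover, the Zhu algebra acts on $v$ by some character $\chi$. We obtain a $\sW_\kappa$-linear map of complexes $\varphi:M_\chi\to C'\subset C$, and we will show that $M_\chi\to C$ is a quasi-isomorphism.

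If $E$ is a graded space of operators on $C$ stable under $[d,-]$, then the symmetrized product $\Sym(E)\otimes C\to C$ is a map of complexes. We apply this twice.

\step2 Let $E_1$ be the span of the $b_n^x$ and $[d,b^x_n]$, for $x\in\fn^-$ and $n\leqslant0$. Filter $C$ by the PBW filtration of $\bM_\mu$. The associated graded is $\Sym(\fg_F/\mathfrak i)\otimes\sF$.

By (a), the symbols of the $[d,b_n^x]$ act on it as multiplication by $xt^n$. For $y\in\fb$ and $n<0$, the symbol of $\widehat y_n$ acts as multiplication by $yt^n$. As $x$ and $y$ run over bases, these elements form a basis of $\fg_F/\mathfrak i$. The ghost modes in $E_1$ and $\fl_-$ generate $\sF$ freely. It follows that $C'$ is free of rank one over $\sU(\fl_-)$, and that
\[
\Sym(E_1)\otimes C'\xrightarrow{\ \sim\ }C .
\]

\step3 Choose a graded complement $\mathfrak a\subset\fb$ to $\ker(\on{ad}e)$, so that $\on{ad}e:\mathfrak a\to\fn$ is bijective. Let $E_2$ be the span of the $\widehat y_n$ and $[d,\widehat y_n]$, for $y\in\mathfrak a$ and $n<0$. For homogeneous $y$, by (b) and (c), the components of top height of
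\[
\widehat y_n,\quad[d,\widehat y_n],\quad\omega^i_n
\qquad\text{are}\qquad
\widehat y_n,\quad\pm c_n^{[e,y]},\quad\widehat q_{i,n}.
\]
As $y$ runs over a basis of $\mathfrak a$ and $n$ over the negative integers, the latter form a basis of $\fl_-$.

Apply to $v$ the products of a symmetrized monomial in $E_2$ with an ordered monomial in the $\omega^i_n$. By the PBW theorem, the top height components of these vectors form a basis of $C'$. Heights in $C'$ are bounded below, so the vectors themselves form a basis. Thus the map $\Sym(E_2)\otimes M_\chi\to C'$ induced by $\varphi$ carries a spanning family bijectively to a basis, and is an isomorphism.

\step4 We have found an isomorphism of complexes
\[
\Sym(E_1)\otimes\Sym(E_2)\otimes M_\chi\simeq C .
\]
Each $E_i$ is acyclic, so $\Sym(E_i)$ has cohomology $\C$. Hence $M_\chi\to C$ is a quasi-isomorphism. The lowest energy part of $\bM_\mu$ has central character $\pi(\mu)$, so $\chi=\pi(\mu)$ by Section \ref{ss:zhu}. Finally, $\Psi(\bM_\mu)$ is bounded below by Section \ref{ss:skryabin}, so it is a shift of its only nonzero cohomology module.
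\end{proof}

\section{The localization theorem}\label{s:loc}

\subsection{The embedding and its image}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{t:km} and (A), the functor $\Gamma$ has a right adjoint for which the unit is an isomorphism. So it is fully faithful. As it is also continuous, its essential image is generated by the images of any set of generators.

By Proposition \ref{p:gen} and Corollary \ref{c:K}, the objects $p(\sK_w)$, for $w\in W$, generate $\Whit(\sD_\lambda)$. By \eqref{e:square},
\[
\Gamma(p(\sK_w))\simeq\Psi(\sK_w\star\bM_\lambda)\simeq\Psi(\bM_{w\cdot\lambda}).
\]
By Proposition \ref{p:ds}, this is a shift of $M_{\pi(w\cdot\lambda)}$.
\end{proof}

\subsection{Standard objects}
From now on, $\lambda$ is regular and antidominant.

\subsubsection{}
We recall the $t$-structures. Let $J\subset G_O$ be the preimage of $N^-$, with the character $\psi$ pulled back from $N^-$. For $\sC$ equal to $\sD_\lambda$ or $\gk\mod$, a fixed shift of $p$ gives a fully faithful $t$-exact functor
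\[
\iota:\sC^{J,\psi}\to\Whit(\sC);
\]
see \cite[Theorem 2.7.1, \S5 and Appendix B]{R1}. Put $\Av=\Av_{N^-,\psi,*}[\dim N]:\sC^{\oI}\to\sC^{J,\psi}$. By \eqref{e:coinv}, $\iota\circ\Av$ is a shift of $p$. Proposition \ref{p:gen} then shows that $\iota$ is an equivalence for $\sC=\sD_\lambda$, and we identify its source and target.

The $J$-orbits on $\Fl$ which support Whittaker sheaves are the affine spaces $JwI/I$ with $w$ minimal. Each carries a rank one Whittaker local system. Its extensions $j^\psi_{w,!}$, $j^\psi_{w,!*}$ and $j^\psi_{w,*}$ are the standard, simple and costandard objects.

\begin{lem}\label{l:std}
For minimal $w$ and $?\in\{!,*\}$, we have $\Av j_{w,?}\simeq j^\psi_{w,?}$. Moreover, $\Gamma(j^\psi_{w,!})\simeq M_{\pi(w\cdot\lambda)}$.
\end{lem}

\begin{proof}
The first claim is proved as in \cite{AB}. We have $\Av j_{w,?}\simeq\Av(j_1)\star j_{w,?}$. Here $\Av(j_1)$ is the $*$-extension of the Whittaker local system on the open $J$-orbit of $G/B$. No other orbit in $G/B$ supports Whittaker sheaves, so it is also the $!$-extension.

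Since $J=\dot w_\circ\oI\dot w_\circ^{-1}$ and $\ell(w_\circ w)=\ell(w_\circ)+\ell(w)$, multiplication $JI\times^IIwI\to JwI$ is an isomorphism. The first claim follows, because convolution is an ind-proper pushforward.

By antidominance and Section \ref{ss:signs}, we now have $\Gamma(j^\psi_{w,!})\simeq\iota\Av\bM_{w\cdot\lambda}$. This lies in degree zero, as a Verma module is free over $\sU(\fn^-)$. By Proposition \ref{p:ds}, it is $M_{\pi(w\cdot\lambda)}$.
\end{proof}

\subsection{Singular vectors}

\begin{lem}\label{l:sing}
Let $Y$ be an object of $\Whit(\sD_\lambda)$. Every nonzero map $M_\chi\to\Gamma(Y)$ is obtained by applying $\Gamma$ to a map $j^\psi_{y,!}\to Y$, for some minimal $y$.
\end{lem}

\begin{proof}
If $\chi\in\pi(W\cdot\lambda)$, this follows from Theorem \ref{t1} and Lemma \ref{l:std}. Otherwise $\chi=\pi(\mu)$ with $\mu\notin W\cdot\lambda$, and we show that $\Hom(M_\chi,\Gamma(Y))$ vanishes.

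As $\lambda$ is antidominant and noncritical, $\bM_\lambda$ is simple \cite{KK}. It is thus its own contragredient, hence cofree over $\oI$. So $\Hom(\bM_\theta,\bM_\lambda)\simeq0$ in $\gk\mod^{I,\lambda}$ for all $\theta\in\lambda+\Lambda$ other than $\lambda$.

By Corollary \ref{c:K} for $\mu$ and Section \ref{ss:cells}, the object $\Gamma_\mu^R(\bM_\lambda)$ of $\sD_\mu^{I,\lambda}$ therefore vanishes. By Lemma \ref{l:delta}, we get $\Gamma_\mu^R\Gamma_\lambda\simeq0$, and the same then holds on Whittaker models. This suffices, since by Proposition \ref{p:ds} the module $M_\chi$ lies in the image of the functor induced by $\Gamma_\mu$.
\end{proof}

\subsubsection{}\label{ss:O}
Category $\OO$ for $\sW_\kappa$ consists of the modules which are sums of finite dimensional generalized $L_0$-eigenspaces, with eigenvalues bounded below in each coset of $\bZ$. It contains the Verma modules, and is closed under subquotients and extensions. Every nonzero object receives a nonzero map from a Verma module: take an eigenvector of the commutative Zhu algebra in a lowest energy space.

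\begin{proof}[Proof of Theorem \ref{t2}]
Standard objects were treated in Lemma \ref{l:std}. Write $M_w=M_{\pi(w\cdot\lambda)}$.

\step1 We prove $t$-exactness. The compact objects of $\Whit(\sD_\lambda)$ are the finite extensions of shifts of standard objects, and they are stable under truncation. Both $t$-structures are compatible with filtered colimits, so it suffices to treat a compact object $Y$. Then $\Gamma(Y)$ is bounded, with cohomology in $\OO$.

If $Y$ lies in degrees $\leqslant0$, it is a finite extension of objects $j^\psi_{w,!}[i]$ with $i\geqslant0$. Hence $\Gamma(Y)$ lies in degrees $\leqslant0$.

Suppose $Y$ is nonzero and lies in degrees $\geqslant0$, and let $i$ be the lowest degree in which $\Gamma(Y)$ has cohomology. By Section \ref{ss:O}, there is a nonzero map $M_\chi\to\Gamma(Y)[i]$. By Lemma \ref{l:sing}, there is then a nonzero map $j^\psi_{y,!}\to Y[i]$. This forces $i\geqslant0$.

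\step2 By exactness and full faithfulness, $L=\Gamma(j^\psi_{w,!*})$ is a nonzero quotient of $M_w$. Any nonzero submodule of $L$ receives a nonzero map from some $M_\chi$. By Lemma \ref{l:sing}, the composite $M_\chi\to L$ comes from a nonzero map $j^\psi_{y,!}\to j^\psi_{w,!*}$. The latter is surjective, and hence so is the former. Thus $L$ is the simple quotient of $M_w$.

\step3 By the previous steps and full faithfulness, $A=\Gamma(j^\psi_{w,*})$ has finite length and socle $L$. For a simple reflection $s$, the objects $j_{s,!}$ and $j_{s,*}$ have the same composition factors. By \eqref{e:braid}, $j_{w,!}$ and $j_{w,*}$ then have the same class in the Grothendieck group of finite objects. By Lemma \ref{l:std}, $A$ therefore has the character of $M_w$.

In particular, the lowest energy space of $A$ is a line, and it lies in $L$. The contragredient $A^\vee$ has a unique maximal submodule, which misses its lowest energy line. So $A^\vee$ is generated by that line. A highest weight module with the character of a Verma module is a Verma module. Hence $A$ is the dual Verma module with socle $L$.
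\end{proof}

\end{document}
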